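\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{definitions}{Definitions}
\newtheorem*{notation}{Notation}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\extn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
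\DeclareMathOperator{\sHom}{\underline{\mathsf{Hom}}}
\DeclareMathOperator{\sEnd}{\underline{\mathsf{End}}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\smd}{\underline{\mathsf{mod}}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\coker}{\mathsf{coker}}
\DeclareMathOperator{\Jac}{\mathsf{Jac}}

\title[The simple-image problem over imperfect fields]{The simple-image problem for simple-minded systems over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a simple-minded system over a self-injective algebra need not be the image of the simple modules under a stable equivalence of Morita type. Counterexamples exist over every imperfect field. We also determine the fields over which every simple-minded system is such an image under an equivalence of dg enhancements: they are the fields whose degree of imperfection is at most two.
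\end{abstract}

\maketitle

\section*{Introduction}

Simple-minded systems \cite{KL} axiomatise the behaviour of the simple modules in a stable module category. They are preserved by stable equivalences, and so each stable equivalence $\smd B\to\smd A$ between self-injective algebras gives a simple-minded system over $A$, namely the image of the non-projective simple $B$-modules. The \emph{simple-image problem} of Chan, Koenig and Liu \cite{CKL} asks whether all simple-minded systems arise in this way and, in its strong form, whether the equivalence can be taken of Morita type; see \cite{CX} for a recent discussion. For representation-finite algebras over algebraically closed fields, the problem was solved affirmatively in \cite{CKL}. In a related direction, Rickard and Rouquier \cite{RR} showed how to recover the graded algebra associated to the radical filtration of $B$ from the images of its simple modules.

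The problem was posed in \cite{CKL} over an algebraically closed field, whereas simple-minded systems are defined in \cite{KL} for all Artin algebras. In this paper we study it over an arbitrary field $\kk$, and we shall see that the answer depends on $\kk$. The relevant invariant is the \emph{degree of imperfection} $d(\kk)$, which is zero in characteristic zero and is given by $[\kk:\kk^p]=p^{d(\kk)}$ in characteristic $p$. Our first result is that the strong form fails as soon as $d(\kk)>0$.

\begin{introtheorem}[see Theorem \ref{thm:morita}]\label{intro:A}
Let $\kk$ be an imperfect field of characteristic $p$. There is a local Frobenius $\kk$-algebra of dimension $8p$ with a simple-minded system which is not the image of the simple modules under any $\kk$-linear stable equivalence of Morita type.
\end{introtheorem}

One might hope to repair this by allowing more equivalences. Call a stable equivalence \emph{algebraic} if it comes from an equivalence of the standard dg enhancements, not necessarily linear over $\kk$. This is not enough when $d(\kk)\geq 3$.

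\begin{introtheorem}[see Theorem \ref{thm:jacobi}]\label{intro:B}
Let $\kk$ be a field of characteristic $p$ with $d(\kk)\geq 3$. There is a local Frobenius $\kk$-algebra of dimension $8p^3$ with a simple-minded system which is not the image of the simple modules under any algebraic stable equivalence, nor under any stable equivalence induced by a functor between module categories.
\end{introtheorem}

The reason is rather concrete. The system consists of one module $S$, whose stable endomorphism ring is a field. Three elements of this field cannot be lifted to commuting endomorphisms of any module stably isomorphic to $S$, because a certain bracket fails the Jacobi identity. It turns out that three is the exact threshold.

\begin{introtheorem}[see Theorem \ref{thm:positive} and Corollary \ref{cor:threshold}]\label{intro:C}
The following are equivalent for a field $\kk$:
\begin{enumerate}
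\item Every simple-minded system over a self-injective $\kk$-algebra is the image of the simple modules of a self-injective Artin algebra under an algebraic stable equivalence;
\item $d(\kk)\leq 2$.
\end{enumerate}
\end{introtheorem}

The implication $(2)\Rightarrow(1)$ covers perfect fields, but its point is the imperfect case; in the split case, compare Fushimi's recent Morita theorem for negative cluster categories \cite{Fu}. The obstruction theory for lifting the action of a field, and the special role of the number three in it, go back to the work of Rizzardo and Van den Bergh on scalar extensions of derived categories \cite{RV}. Hochschild extensions of fields were used to construct self-injective algebras in \cite{OTY}. Theorem \ref{intro:A} is close in spirit to the theorem of Bouc and Zimmermann \cite{BZ} that stable equivalence of Morita type need not survive tensoring with $\kk[t]/(t^p)$.

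Let us also say what we do not prove. Our counterexamples need an imperfect field, so they do not contradict the statement of \cite{CKL} over algebraically closed fields. We do not exclude that the system in Theorem \ref{intro:B} is realised by an equivalence which is neither algebraic nor induced on module categories. Finally, our examples have no bearing on the Auslander--Reiten conjecture on the number of simple modules.

\section{Definitions and basic properties}

In this section we fix our terminology and record one fact about complete resolutions. Modules are finitely generated left modules, and $\kk$-algebras are finite-dimensional unless they are dg. For an algebra $B$ over a given base field, $B^e=B\otimes B^{\op}$.

\subsection{The categories}
Let $A$ be a self-injective Artin algebra. The stable category $\smd A$ is triangulated, with suspension $\Sigma$ given by the cosyzygy. Its standard enhancement is the dg category $\sT(A)$ of acyclic complexes of finitely generated projective modules. This is quasi-equivalent to the dg quotient of $\sD^b(\md A)$ by the perfect complexes; see \cite{Ri,Ke}.

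\begin{definitions}
Let $A$ and $B$ be self-injective Artin algebras and let $F\colon\smd B\to\smd A$ be an equivalence.
\begin{enumerate}
\item $F$ is \emph{algebraic} if it is induced by a chain of quasi-equivalences of dg categories over $\mathbb Z$ between $\sT(B)$ and $\sT(A)$.
\item $F$ is \emph{induced on module categories} if, up to isomorphism, it is induced by a functor $\md B\to\md A$. We do not require this functor to be exact.
\item If $A$ and $B$ are $\kk$-algebras, $F$ is \emph{of Morita type} \cite{Br} if $F\simeq M\otimes_B-$, where ${}_AM_B$ and ${}_BN_A$ are $\kk$-central bimodules, projective on each side, such that $M\otimes_BN\cong A$ and $N\otimes_AM\cong B$ up to projective bimodule summands.
\end{enumerate}
\end{definitions}

An equivalence of Morita type has both of the other properties.

\subsection{The objects}
Given a set $\sS$ of objects of $\smd A$, we write $\extn{\sS}$ for the smallest full subcategory which contains $\sS$ and $0$ and is closed under extensions.

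\begin{definition}[{\cite{KL,Du}}]
A set $\sS$ of objects of $\smd A$ is a \emph{simple-minded system} if it satisfies the following conditions:
\begin{enumerate}
\item $\sEnd(S)$ is a division ring for $S\in\sS$, and $\sHom(S,S')=0$ for distinct $S,S'\in\sS$;
\item $\extn{\sS}=\smd A$.
\end{enumerate}
An equivalence $F\colon\smd B\to\smd A$, with $B$ self-injective, \emph{realises} $\sS$ if $\sS$ is the image of the set of non-projective simple $B$-modules, up to isomorphism.
\end{definition}

Condition (2) holds as soon as $\extn{\sS}$ contains the simple modules. These already lie in $\extn{\sS_0}$ for a finite subset $\sS_0$, and (1) then forces $\sS=\sS_0$. So every simple-minded system is finite.

\subsection{Complete resolutions}
A \emph{complete resolution} of a module $Y$ is a complex $C\in\sT(A)$ together with a factorisation of $d^0$ as an epimorphism $\pi\colon C^0\to Y$ followed by a monomorphism $\iota\colon Y\to C^1$. We write $\End(C)$ for its dg endomorphism ring, so that $H^n\End(C)=\sHom(Y,\Sigma^nY)$. An element $h$ of degree $-1$ has components $h^i\colon C^i\to C^{i-1}$. If $h$ is a cocycle, its class in $\sHom(\Sigma Y,Y)$ is represented by the map $\coker\iota\to Y$ induced by $\pi h^1$.

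\begin{lemma}\label{lem:homotopy}
Suppose that a chain map $\varphi\colon C\to C$ induces the endomorphism $\pi\gamma\iota$ of $Y$, where $\gamma\colon C^1\to C^0$. Then $\varphi$ has a null-homotopy $h$ with $h^1=\gamma$.
\end{lemma}
\begin{proof}
After subtracting the coboundary of $\gamma$, we may assume $\gamma=0$. Then $\varphi$ is null-homotopic both on the projective resolution $C^{\leq0}$ and on the injective resolution $C^{\geq1}$. The two homotopies, together with $h^1=0$, give $h$.
\end{proof}

\section{A family of simple-minded systems}

Both counterexamples are obtained from one eight-dimensional algebra. Let $\kk$ be any field, and put
\[
\Lambda=\kk\langle x,y\rangle/(x^2,\ y^2,\ xyxy+yxyx),\qquad z=xy+yx,\qquad R=\kk[z]/(z^2).
\]
In $\kk\langle x,y\rangle/(x^2,y^2)$ the element $z$ is central, its square is $xyxy+yxyx$, and $1,x,y,xy$ is a basis over $\kk[z]$. Hence $\Lambda$ is an $R$-algebra, free of rank four, with $\kk$-basis
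\[
1,\ x,\ y,\ xy,\ yx,\ xyx,\ yxy,\ s=xyxy=-yxyx .
\]
Its left and right socles are spanned by $s$, so it is a local Frobenius algebra. Let
\[
X=\Lambda/(\Lambda y+\Lambda xyx).
\]
If $v$ denotes the class of $1$, then $X$ has basis $v,\ xv,\ yxv$, and $zv=yxv$. In characteristic two, $\Lambda$ is the group algebra of the dihedral group of order eight and $X$ is one of Alperin's endotrivial modules \cite{Alp}.

\begin{lemma}\label{lem:X}
The set $\{X\}$ is a simple-minded system over $\Lambda$, with $\sEnd(X)=\kk$. Moreover, $\Lambda\oplus\kk$ has a filtration with three factors isomorphic to $X$.
\end{lemma}
\begin{proof}
The elements of $X$ killed by $y$ are spanned by $v$ and $yxv$, so $\End(X)=\kk\oplus\kk z$. Let $\pi\colon\Lambda\to X$ and $\iota\colon X\to\Lambda$ be given by $\pi(1)=v$ and $\iota(v)=yx$. Then $\pi\iota=z$. As $X$ is not projective, $\sEnd(X)=\kk$.

The submodule of $\Lambda\oplus\kk$ generated by $(yx,1)$ has basis $(yx,1)$, $(xyx,0)$, $(yxyx,0)$ and is isomorphic to $X$. The quotient is $\Lambda/\Lambda xyx$. In this quotient, $y$ generates a copy of $X$ with basis $y,\ xy,\ yxy$, and the remaining factor is $X$ by definition. Thus $\kk\in\extn{X}$.
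\end{proof}

Choose a complete resolution $C_0$ of $X$ extending $\pi$ and $\iota$, and put $E_0=\End(C_0)$. By Lemma \ref{lem:homotopy}, there is $h\in E_0^{-1}$ with $dh=z$ and $h^1=\mathrm{id}_\Lambda$. Since $z^2=0$, the element $zh$ is a cocycle. The next lemma is the source of both obstructions.

\begin{lemma}\label{lem:c}
The class $c$ of $zh$ in $H^{-1}E_0$ is non-zero.
\end{lemma}
\begin{proof}
The class is represented by the map $\Lambda/\Lambda yx\to X$ sending $1$ to $yxv$. If this map factored through a projective, it would factor through $\pi$. There would then be $w\in\Lambda$ with $yxw=0$ and $wv=yxv$. But the right annihilator of $yx$ is spanned by $x,\ xy,\ xyx,\ yxy,\ s$, and each of these sends $v$ into $\kk xv$.
\end{proof}

\begin{notation}
Let $\cK$ be an $R$-algebra, free of finite rank over $R$, such that $K=\cK/z\cK$ is a commutative field. We put
\[
A=\Lambda\otimes_R\cK^{\op},\qquad S=X\otimes_R\cK^{\op},\qquad E=\End(C_0\otimes_R\cK^{\op}).
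\]
\end{notation}

\begin{proposition}\label{prop:family}
With this notation, the following hold:
\begin{enumerate}
\item $A$ is a local Frobenius algebra of dimension $8[K:\kk]$, and $z$ is central in $A$;
\item $E=E_0\otimes_R\cK$ and $H^*E=H^*E_0\otimes_\kk K$, as graded rings;
\item $\{S\}$ is a simple-minded system over $A$, with $\sEnd(S)=K$;
\item For every monomorphism $j\colon S\to P$ into a projective there is $g\colon P\to S$ with $gj=z$, and for every such $g$ the map $\coker j\to S$ induced by $zg$ is non-zero in $\smd A$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The elements $x$ and $y$ generate a nilpotent ideal with quotient $K^{\op}=K$. Since $\cK$ is free over $R$, the left and right socles of $A$ both equal $s\otimes\cK^{\op}$, which is simple on either side.

(2) The first equality holds because $\cK$ is finitely generated and free over $R$. The second follows, as $z$ acts as zero on $H^*E_0$.

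(3) By (2), $\sEnd(S)=K$. Applying $-\otimes_R\cK^{\op}$ to the filtration in Lemma \ref{lem:X} shows that the simple $A$-module lies in $\extn{S}$.

(4) For $j=\iota\otimes1$ and $g=\pi\otimes1$, the class in question is $c\otimes1\neq0$. Changing $g$ changes the class by a multiple of $z$, and $z$ is zero in $\sEnd(S)$. Any other $j$ differs from this injective hull by a projective summand.
\end{proof}

\section{Stable equivalences of Morita type}

In this section we prove Theorem \ref{intro:A}. Let $\kk$ be imperfect of characteristic $p$, choose $a\in\kk\setminus\kk^p$, and take $K=\kk(a^{1/p})$ and $\cK=R\otimes_\kk K$. Thus $A=\Lambda\otimes_\kk K$ and $S=X\otimes_\kk K$. All bimodules in this section are $\kk$-central.

\begin{theorem}\label{thm:morita}
No stable equivalence of Morita type between $\kk$-algebras realises $\{S\}$.
\end{theorem}

The proof is split into two lemmas. The first produces a bimodule map which is detected by $S$, and the second shows that no such map is detected by a simple module with endomorphism field $K$. Note that, for a self-injective $\kk$-algebra $B$, the algebra $B^e$ is self-injective, and every $B$-module $Y$ gives a functor $-\otimes_BY\colon\smd B^e\to\smd B$.

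\begin{lemma}\label{lem:theta}
There is a triangle $A\xrightarrow{z}A\to U\to\Sigma A$ in $\smd A^e$, with $U$ projective as a left module, and a morphism $\theta\colon U\to A$ whose restriction to $A$ is $z$, such that $\theta\otimes_AS\neq0$ in $\smd A$.
\end{lemma}
\begin{proof}
Let $j\colon A\to I$ be an injective hull of bimodules, and let $U$ be the cokernel of $(z,-j)\colon A\to A\oplus I$. This monomorphism splits on either side, since $A$ is self-injective. As $z^2=0$, the map $(z,0)\colon A\oplus I\to A$ induces $\theta\colon U\to A$.

The map $j_S=j\otimes_AS$ embeds $S$ into the projective module $I\otimes_AS$. Choose $g$ with $gj_S=z$. Then $w\mapsto(g(w),-w)$ induces a map $\coker j_S\to U\otimes_AS$, whose composite with $\theta\otimes_AS$ is induced by $zg$. Now apply Proposition \ref{prop:family}(4).
\end{proof}

\begin{lemma}\label{lem:inseparable}
Let $B$ be a local self-injective $\kk$-algebra with radical $J\neq0$ and $B/J\cong K$, and let $L=B/J$. Let $B\xrightarrow{z'}B\to U'\to\Sigma B$ be a triangle in $\smd B^e$ with $z'\otimes_BL=0$, and let $\theta'\colon U'\to B$ restrict to $z'$. Then $\theta'\otimes_BL=0$ in $\smd B$.
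\end{lemma}
\begin{proof}
We may assume that $U'$ is the cokernel of $(z',-j)\colon B\to B\oplus I$, where $j$ is an injective hull of bimodules, and that $\theta'$ is induced by a pair $(\theta_0,\beta)$. Both $z'$ and $\theta_0$ act as zero on $L$, because $\End(L)=\sEnd(L)$. Hence $U'\otimes_BL=L\oplus\coker j_L$, where a subscript $L$ means that $-\otimes_BL$ has been applied. It remains to show that the map $\coker j_L\to L$ induced by $\beta_L$ factors through a projective.

The ring $K\otimes_\kk K$ is local and is not a field. In particular $B^e$ is local, $I$ is free, and $P=I\otimes_BL$ is isomorphic to $(B\otimes_\kk K)^n$ as a $B$-$K$-bimodule. Let $t$ generate the socle of $B$. The $\kk$-automorphism of $K$ defined by $bt=tb'$ is trivial, as $K$ is purely inseparable. So multiplication by $t$ is an isomorphism of $K$-bimodules from $P/JP\cong(K\otimes_\kk K)^n$ to the socle of $P$.

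The map $j_L$ is an injective map of $B$-$K$-bimodules. Write $j_L(1)=tm$ with $m\in P$. Since $j_L(1)$ commutes with $K$, the class of $m$ in $(K\otimes_\kk K)^n$ is killed by the maximal ideal of $K\otimes_\kk K$. This ideal is non-zero, so the class of $m$ lies in the radical of $(K\otimes_\kk K)^n$. The map to the simple bimodule $L$ induced by $\beta_L$ kills the radical, whence $\beta_L(m)=0$.

Finally, $tm\neq0$ implies that $Bm\cong B$, so $P=Bm\oplus P'$ with $P'$ projective. The submodule $Bm$ contains the image of $j_L$ and is killed by $\beta_L$. Therefore $\coker j_L\to L$ factors through $P'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morita}]
Suppose that bimodules ${}_AM_B$ and ${}_BN_A$ realise $\{S\}$. Then $B$ has a unique non-projective simple module $L$, we have $M\otimes_BL\cong S$ in $\smd A$, and $\End(L)\cong K$. The blocks of $B$ not containing $L$ are simple. We discard them and apply a Morita equivalence, so that $B$ becomes local. It remains true that $M$ and $N$ are projective on each side, that $N\otimes_AM\cong B$ in $\smd B^e$, and that $N\otimes_A-$ is an equivalence of stable categories.

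The functor $\Theta=N\otimes_A-\otimes_AM$ is exact and preserves projective bimodules. It therefore gives a triangle functor $\smd A^e\to\smd B^e$ sending $A$ to $B$. For bimodules $V$ which are projective as left modules, there is a natural isomorphism
\[
\Theta V\otimes_BL\cong N\otimes_A(V\otimes_AS)
\]
in $\smd B$. Apply $\Theta$ to the triangle and the morphism of Lemma \ref{lem:theta}. We obtain $\Theta z\otimes_BL=0$ and $\Theta\theta\otimes_BL\neq0$, contradicting Lemma \ref{lem:inseparable}.
\end{proof}

\begin{remark}
This obstruction depends on the ground field. For $p=2$, tensoring with the endotrivial module $S$ is a stable equivalence of Morita type \emph{over $K$} which realises $\{S\}$. The obstruction in the next section does not refer to a ground field.
\end{remark}

\section{The Jacobi obstruction}

In this section we prove Theorem \ref{intro:B}. Let $\kk$ have characteristic $p$ and $d(\kk)\geq3$. Choose $p$-independent elements $a_1,a_2,a_3\in\kk$ and let $K=\kk(u_1,u_2,u_3)$, where $u_i^p=a_i$. This field has degree $p^3$ over $\kk$ and carries the $\kk$-derivations $\partial_i=\partial/\partial u_i$. Put
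\[
\alpha(f,g)=\partial_1(f)\,(\partial_2+u_1\partial_3)(g),\qquad \{f,g\}=\alpha(f,g)-\alpha(g,f).
\]
Being a product of two derivations, $\alpha$ is a Hochschild $2$-cocycle. Hence $\cK=K\oplus Kz$ is an $R$-algebra under
\[
(f+f'z)*(g+g'z)=fg+\big(fg'+f'g+\alpha(f,g)\big)z .
\]
For $f,g\in K$ we have $f*g-g*f=\{f,g\}z$. From $\{u_1,u_2\}=1$, $\{u_2,u_3\}=0$ and $\{u_3,u_1\}=-u_1$ we obtain
\begin{equation}\label{eq:jacobi}
\{u_1,\{u_2,u_3\}\}+\{u_2,\{u_3,u_1\}\}+\{u_3,\{u_1,u_2\}\}=1 .
\end{equation}
Let $A$ and $S$ be attached to this $\cK$.

\begin{theorem}\label{thm:jacobi}
\begin{enumerate}
\item The elements $u_1,u_2,u_3\in\sEnd(S)$ do not lift to pairwise commuting endomorphisms of any module stably isomorphic to $S$.
\item The simple-minded system $\{S\}$ is not realised by any algebraic equivalence, nor by any equivalence induced on module categories.
\end{enumerate}
\end{theorem}

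Before proving this, we introduce the obstruction. Let $G$ be a dg ring, with graded commutator $[-,-]$. Let $b_1,b_2,b_3\in H^0G$ commute with one another and with $H^{-1}G$. Choose cocycles $\varphi_i$ representing them, and $h_{ij}\in G^{-1}$ with $dh_{ij}=[\varphi_i,\varphi_j]$. By the Jacobi identity,
\[
[\varphi_1,h_{23}]+[\varphi_2,h_{31}]+[\varphi_3,h_{12}]
\]
is a cocycle. We denote its class in $H^{-1}G$ by $\Jac(b_1,b_2,b_3)$.

\begin{lemma}\label{lem:welldefined}
The class $\Jac(b_1,b_2,b_3)$ does not depend on the choices made.
\end{lemma}
\begin{proof}
Adding a cocycle to some $h_{ij}$ changes the sum by a coboundary, since the $b_i$ commute with $H^{-1}G$. If $\varphi_1$ is replaced by $\varphi_1+dg$, we may replace $h_{12}$ by $h_{12}+[g,\varphi_2]$ and $h_{31}$ by $h_{31}+[\varphi_3,g]$. The sum then changes by
\[
[dg,h_{23}]+[[\varphi_2,\varphi_3],g]=[dg,h_{23}]+[dh_{23},g]=d[g,h_{23}].
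\]
The other two indices are treated in the same way.
\end{proof}

Consequently $\Jac$ is preserved by quasi-isomorphisms of dg rings. Homotopy equivalent objects of a dg category have quasi-isomorphic endomorphism rings. So, for stable endomorphisms of a module, $\Jac$ is preserved by stable isomorphisms and by algebraic equivalences.

\begin{lemma}\label{lem:commuting}
Let $Y$ be a module over a self-injective Artin algebra. If $b_1,b_2,b_3\in\sEnd(Y)$ commute with $\sHom(\Sigma Y,Y)$ and lift to pairwise commuting endomorphisms of $Y$, then $\Jac(b_1,b_2,b_3)=0$.
\end{lemma}
\begin{proof}
Extend the commuting lifts to chain maps $\varphi_i$ on a complete resolution. By Lemma \ref{lem:homotopy} we may take $h_{ij}^1=0$. The resulting cocycle has zero component $C^1\to C^0$, so its class vanishes.
\end{proof}

\begin{lemma}\label{lem:compute}
In $H^{-1}E$ we have $\Jac(u_1,u_2,u_3)=c\otimes1\neq0$.
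\end{lemma}
\begin{proof}
By Proposition \ref{prop:family}(2), $H^0E=K$ is central in $H^*E$, so the class is defined. In $E=E_0\otimes_R\cK$ take $\varphi_i=1\otimes u_i$ and $h_{ij}=h\otimes\{u_i,u_j\}$. Then $dh_{ij}=z\otimes\{u_i,u_j\}=[\varphi_i,\varphi_j]$, and
\[
[\varphi_l,h_{ij}]=zh\otimes\{u_l,\{u_i,u_j\}\}.
\]
By \eqref{eq:jacobi} the three terms add up to $zh\otimes1$, whose class is non-zero by Lemma \ref{lem:c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jacobi}]
Part (1) follows from Lemmas \ref{lem:commuting} and \ref{lem:compute}. For (2), suppose that an equivalence $F$ sends a simple module $L$ to $S$. It identifies $\End(L)=\sEnd(L)$ with $K$, so the $u_i$ correspond to commuting endomorphisms of $L$. If $F$ is induced on module categories, their images contradict (1). If $F$ is algebraic, Lemma \ref{lem:commuting} applied to $L$ contradicts Lemma \ref{lem:compute}.
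\end{proof}

\begin{remark}
For $p=2$ and $d(\kk)\geq4$, the algebra $A$ can be made symmetric. Adjoin a fourth $p$-independent root $u_4$ and add $u_4\,\partial_4(f)\,\partial_3(g)$ to $\alpha$. This does not affect \eqref{eq:jacobi}. Let $\int\colon K\to\kk$ take the coefficient of $u_1u_2u_3u_4$. Integration by parts gives $\int\{f,g\}=\int g\,(\partial_3+\partial_3)(f)=0$, so $f+f'z\mapsto\int f+z\int f'$ is an $R$-linear trace on $\cK$. If $\lambda\colon\Lambda\to\kk$ takes the coefficient of $s$, then $b\mapsto\lambda(zb)+\lambda(b)z$ is an $R$-linear trace on $\Lambda$. The coefficient of $z$ in the product of these two traces is a trace on $A$ which does not vanish on the socle.
\end{remark}

\section{Realisation in small degree of imperfection}

In this last section we show that there is no obstruction when $d(\kk)\leq2$.

\begin{theorem}\label{thm:positive}
Let $d(\kk)\leq2$ and let $\sS$ be a simple-minded system over a self-injective $\kk$-algebra $A$. Then there is a self-injective Artin algebra $B$ and an algebraic equivalence $\smd B\to\smd A$ which realises $\sS$.
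\end{theorem}

\begin{notation}
Write $\sS=\{S_1,\dots,S_r\}$, let $E$ be the dg endomorphism algebra of a complete resolution of $\bigoplus S_i$, and let $D=H^0E$, a product of division algebras. Put $\FF=\kk$ if $\kk$ is perfect and $\FF=\mathbb F_p$ otherwise. From now on, dg algebras and enveloping algebras are taken over $\FF$. We call a $D$-bimodule \emph{small} if it has a finite filtration whose factors are $\kk$-central and finite-dimensional.
\end{notation}

Small bimodules are closed under subquotients, extensions and $\otimes_D$, and every $H^nE$ is small. Our plan is to map to $E$ a dg algebra having the same cohomology in degrees $\geq0$ and none in negative degrees. The algebra $B$ will then be read off from the heart of a t-structure.

\subsection{Vanishing of obstructions} The hypothesis on $\kk$ enters through the following lemma.

\begin{lemma}\label{lem:dimension}
If $W$ and $N$ are small, then $\Ext^n_{D^e}(W,N)=0$ for $n\geq3$.
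\end{lemma}
\begin{proof}
If $\kk$ is perfect, then $D^e$ is semisimple, so assume that $\FF=\mathbb F_p$. We may take $W$ and $N$ to be $\kk$-central. As $D$ is semisimple, $\Ext^n_{D^e}(W,N)=\Ext^n_{D^e}(D,\Hom_D(W,N))$, so we may also take $W=D$.

Let $Z$ be the centre of $D$. The algebra $D^e$ is Azumaya over $Z^e$, so $\Ext^n_{D^e}(D,N)$ is a summand of $\Ext^n_{Z^e}(D,N)$. Since $D$ is projective over $Z$, it suffices to show that $\Ext^n_{Z^e}(Z,N)=0$ when $N$ is a simple $Z\otimes_\kk Z$-module.

If the kernel of $Z^e\to Z$ does not kill $N$, then one of its elements acts bijectively on $N$ and as zero on $Z$, and all the groups vanish. Otherwise $N$ is a $Z$-module. The ring $Z$ is a product of fields, and hence a filtered colimit of smooth $\mathbb F_p$-algebras. The Hochschild--Kostant--Rosenberg theorem \cite[Section 3.4]{Lo} therefore gives
\[
\Ext^n_{Z^e}(Z,N)\cong\Hom_Z(\Omega^n_{Z/\mathbb F_p},N).
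\]
The degree of imperfection is unchanged by finite field extensions, so $\Omega^1_{Z/\mathbb F_p}$ has rank $d(\kk)\leq2$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $V$ and $Y$ be complexes of $D$-bimodules with small cohomology, lying in degrees $\geq2$ and $\leq0$ respectively. Then $\Hom(V,Y[1])=0$ in the derived category of $D^e$.
\end{lemma}
\begin{proof}
Let $W$ be small and $t\geq3$. By Lemma \ref{lem:dimension}, the group $\Hom(W,(\tau^{\geq-m}Y)[t])$ vanishes for all $m\geq0$, and the tower $\Hom(W,(\tau^{\geq-m}Y)[t-1])$ is constant. The Milnor sequence gives $\Hom(W,Y[t])=0$. It follows that $\Hom(\tau^{\leq m}V,Y[1])=0$ for all $m$ and that the tower $\Hom(\tau^{\leq m}V,Y)$ is constant for $m\geq2$. A second Milnor sequence finishes the proof.
\end{proof}

Fix a cofibrant dg algebra $\tD$ with a quasi-isomorphism $\tD\to D$. We identify the derived categories of bimodules over $\tD$ and over $D$.

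\begin{lemma}\label{lem:section}
There is a morphism of dg algebras $\tD\to E$ inducing the identity on $H^0$.
\end{lemma}
\begin{proof}
The dg subalgebra $\tau^{\leq0}E$ is the homotopy limit of its Postnikov sections $P_n$, with $P_0=D$. For $n\geq1$, the map $P_n\to P_{n-1}$ is a square-zero extension by $(H^{-n}E)[n]$. The obstruction to lifting a morphism $\tD\to P_{n-1}$ lies in $\Ext^{n+2}_{D^e}(D,H^{-n}E)$; see \cite{DS}, or \cite[Corollary 7.4.1.28 and Theorem 7.3.5.1]{Lu}. These groups vanish by Lemma \ref{lem:dimension}.
\end{proof}

\begin{proposition}\label{prop:cover}
There is a morphism of dg algebras $E'\to E$ such that $H^nE'=0$ for $n<0$ and $H^nE'\to H^nE$ is bijective for $n\geq0$.
\end{proposition}
\begin{proof}
Call a factorisation $\tD\to G\to E$ of the morphism in Lemma \ref{lem:section} \emph{admissible} if:
\begin{enumerate}
\item $G$ is homotopically flat over $\tD$ on either side and has small cohomology;
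\item $H^nG=0$ for $n<0$, and $H^0G=D$;
\item $H^1G\to H^1E$ is injective.
\end{enumerate}
For instance, $G=\tD$ is admissible. Given an admissible $G$, let $Y$ be the mapping fibre of $G\to E$. It is a bimodule with small cohomology, and $H^1Y=0$. By Lemma \ref{lem:split}, the map $Y\to\tau^{\geq2}Y$ splits in the derived category. Represent a splitting by a chain map $V\to Y$, with $V$ a cofibrant $\tD$-bimodule. This map consists of a chain map $g\colon V\to G$ and a null-homotopy of its composite to $E$.

Adjoin $V[1]$ freely to $G$, with differential twisted by $g$. The null-homotopy extends $G\to E$ to the resulting dg algebra $G'$. This algebra is filtered, with factors
\[
G\otimes_{\tD}(V[1]\otimes_{\tD}G)^{\otimes m},\qquad m\geq0 .
\]
The $m$th factor has small cohomology, lying in degrees $\geq m$. Hence $G'$ satisfies (1) and (2), and $H^1(G'/G)=H^2V$.

Let $Y'$ be the fibre of $G'\to E$ and consider the exact sequence $0\to Y\to Y'\to G'/G\to0$. By construction, the composite
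\[
H^nV\to H^{n-1}(G'/G)\to H^nY
\]
is, up to sign, the map induced by $V\to Y$, which is bijective for $n\geq2$. The case $n=2$ gives $H^1Y'=0$, so $G'$ is admissible. Moreover, $H^nY\to H^nY'$ is zero for all $n\geq1$.

Repeat this step, starting from $G=\tD$, and let $E'$ be the colimit. It satisfies (2), and the fibre of $E'\to E$ has no cohomology in positive degrees. The result follows.
\end{proof}

\subsection{Construction of the algebra}
Since $\smd A$ is idempotent complete and generated by $\sS$, the dg category $\per E$ of perfect $E$-modules is quasi-equivalent to $\sT(A)$ \cite{Ke}. Induction along $E'\to E$ thus gives a dg functor $\Psi$ from $\per E'$ to an enhancement of $\smd A$.

Let $L_1,\dots,L_r$ be the summands of $E'$ given by the factors of $D$, so that $\Psi L_i\cong S_i$, and let $\sD$ be the triangulated subcategory which they generate. The $L_i$ are orthogonal, their endomorphism rings are division rings, and there are no morphisms of negative degree between them. Hence their extension closure $\sH$ is the heart of a bounded t-structure on $\sD$, and it is a length category with simple objects $L_i$; see \cite{Al,KN,Sc}.

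\begin{lemma}\label{lem:heart}
\begin{enumerate}
\item For $Y,Y'\in\sH$, the map $\Hom(Y,Y'[n])\to\sHom(\Psi Y,\Sigma^n\Psi Y')$ is bijective for $n\geq1$ and surjective for $n=0$.
\item Every object of $\smd A$ is isomorphic to $\Psi Y$ for some $Y\in\sH$.
\item Every $Y\in\sH$ is a quotient of an object $P\in\sH$ with $\Psi P=0$. Such a $P$ satisfies $\Hom(P,\sH[n])=0=\Hom(\sH,P[n])$ for $n\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This holds for the $L_i$ by Proposition \ref{prop:cover}, and it passes to extensions by the five lemma.

(2) By the case $n=1$ of (1), the essential image of $\sH$ is closed under extensions. It contains $\sS$.

(3) By (2), there is $Y'\in\sH$ with an isomorphism $\Psi Y\to\Sigma\Psi Y'$. By (1), this lifts to the class of an exact sequence $0\to Y'\to P\to Y\to0$ in $\sH$, and then $\Psi P=0$. The last assertion follows from (1).
\end{proof}

In particular, $\sH$ has enough projectives, and they are injective and killed by $\Psi$. Let $P$ be the sum of the projective covers of the $L_i$, and put $B=\End(P)^{\op}$. Then $B$ is a basic artinian self-injective ring and $\sH\simeq\md B$.

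\begin{lemma}\label{lem:artin}
The ring $B$ is an Artin algebra.
\end{lemma}
\begin{proof}
If $\FF=\kk$, then $B$ is a finite-dimensional $\kk$-algebra. Otherwise, let $J$ be the radical of $B$, so that $B/J\cong D^{\op}$. The bimodule
\[
\Hom_{B/J}(J/J^2,B/J)=\Ext^1_B(B/J,B/J)\cong H^1E
\]
is $\kk$-central. Hence so is $J/J^2$, and therefore every $J^i/J^{i+1}$ is $\kk$-central and finite-dimensional.

Let $q$ be a power of $p$ with $J^q=0$. If $b\in B$ lifts $\lambda\in\kk$, then $[b,J^i]\subseteq J^{i+1}$ for all $i\geq0$. So $\operatorname{ad}(b^q)=(\operatorname{ad}b)^q=0$, and $b^q$ is a central lift of $\lambda^q$. Let $Z$ be the ring of central elements of $B$ whose image in $B/J$ lies in $\kk^q$. Then $Z$ maps onto $\kk^q$, and $[\kk:\kk^q]$ is finite. Thus $B$, and hence $Z$, has finite length over $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
By Lemma \ref{lem:heart}(3), the dg endomorphism ring of $P$ has cohomology only in degree zero. So $\mathbf R\!\Hom(P,-)$ gives a dg functor $\sD\to\sD^b(\md B)$ extending $\sH\simeq\md B$. Dimension shifting, using Lemma \ref{lem:heart}(3) again, shows that it is bijective on $\Hom(Y,Y'[n])$ for $Y,Y'\in\sH$ and all $n$. It is therefore a quasi-equivalence.

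As $\Psi P=0$, the functor $\Psi$ factors through the dg quotient of $\sD^b(\md B)$ by the perfect complexes, that is, through $\sT(B)$. The induced functor $\smd B\to\smd A$ sends the simple modules to $\sS$, and it is dense by Lemma \ref{lem:heart}(2). Since $B$ is self-injective, $\sHom(Y,\Sigma Y')=\Ext^1_B(Y,Y')$ for all modules $Y$ and $Y'$. Every object of $\smd B$ has the form $\Sigma Y'$, so the functor is fully faithful by Lemma \ref{lem:heart}(1). Lemma \ref{lem:artin} completes the proof.
\end{proof}

Combining Theorems \ref{thm:jacobi} and \ref{thm:positive}, we obtain the following.

\begin{corollary}\label{cor:threshold}
All simple-minded systems over all self-injective $\kk$-algebras are realised by algebraic equivalences if and only if $d(\kk)\leq2$.
\end{corollary}

In particular, when $d(\kk)$ is $1$ or $2$, the system of Theorem \ref{thm:morita} is realised by an algebraic equivalence, but by none of Morita type over $\kk$.

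\end{document}
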